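\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\fp{\mathfrak{p}}
\def\bm{\mathbf{m}}
\def\bv{\mathbf{v}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\tH{\widetilde{H}}
\def\LLT{\mathrm{LLT}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
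\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\init}{in}

\title[Twin manifolds and Macdonald polynomials]{Weighted twin manifolds, Macdonald polynomials and Garsia-Haiman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of the twin manifold of a regular semisimple Hessenberg variety is known to have a unicellular LLT polynomial as its Frobenius characteristic. We extend this theorem to Macdonald polynomials. By putting weights on the corners of a staircase, we construct closed smooth manifolds which realize the LLT polynomials with weighted corners. For every partition $\mu$ and every large $s$, one of them realizes the modified Macdonald polynomial $\tH_\mu(q,q^s)$. We then prove that its cohomology ring is an associated graded ring of the Garsia-Haiman ring of $\mu$. This lifts the Haglund-Haiman-Loehr formula to an isomorphism of algebras with $S_n$-action.
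\end{abstract}

\maketitle

\section{Introduction}

LLT polynomials \cite{LLT} and modified Macdonald polynomials $\tH_\mu(q,t)$ are symmetric functions which can be written as sums over the colorings of an indifference graph. For a unicellular LLT polynomial, every ascending edge contributes a factor $q$. For $\tH_\mu(q,t)$, by Haglund, Haiman and Loehr \cite{HHL}, certain extremal edges contribute other monomials in $q$ and $t$. The aim of this paper is to extend the geometric realization of unicellular LLT polynomials by twin manifolds to Macdonald polynomials (Theorem \ref{main} and Corollary \ref{mac}), and to identify the resulting cohomology rings (Theorem \ref{GH}).

\medskip

Let $h:[n]\to[n]$ be a Hessenberg function. The twin manifold $Y_h$ of Ayzenberg and Buchstaber \cite{AB} consists of the Hermitian matrices $A$ with a fixed simple spectrum and $A_{ji}=0$ for $j>h(i)$. The group $S_n$ acts on its cohomology, and
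\begin{equation}\label{old}
\sum_{k\ge0}\ch\big(H^{2k}(Y_h)\big)q^k=\LLT_h(q).
\end{equation}
This is due to Masuda-Sato \cite{MS} and Precup-Sommers \cite{PS}, and an algebraic form of it appears in \cite{GP}. Kiem and Lee \cite{KL} proved it by relating twin manifolds through blowups and fiber bundles.

The representations behind Macdonald polynomials have a different origin. By Haiman's theorem \cite{Hai}, $\tH_\mu(q,t)$ is the Frobenius characteristic of the Garsia-Haiman ring $R_\mu$ \cite{GH}, the coordinate ring of a fiber of the isospectral Hilbert scheme. Like $H^*(Y_h)$, it is an algebra of dimension $n!$ with Poincar\'e duality. So one may ask whether it is related to the cohomology of a closed manifold.

\medskip

In this paper, we mark a set $C$ of corners of the staircase, give each $c\in C$ a weight $m_c\ge1$, and introduce the \emph{weighted twin manifold}
\[
Y_{h,\bm}=\Big\{(A,z)\in Y_h\times\prod_{c\in C}\C^{m_c}\ :\ A_{ji}=|z_c|^2\ \text{ for all } c=(i,j)\in C\Big\}.
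\]
It is a closed smooth manifold, and $S_n$ acts on its integral cohomology ring. Put $m_e=1$ for the unmarked edges $e$. We prove in Theorem \ref{main} that
\begin{equation}\label{new1}
\sum_{k\ge0}\ch\big(H^{2k}(Y_{h,\bm})\big)q^k=\sum_{\gamma}\ \prod_{e\in\Asc_h(\gamma)}q^{m_e}\ X_{\gamma(1)}\cdots X_{\gamma(n)},
\end{equation}
where $\gamma$ runs over all colorings and $\Asc_h(\gamma)$ is the set of ascending edges. The case $C=\emptyset$ is \eqref{old}. The Schur expansion is moreover realized over $\Z$, by a filtration with dual Specht lattices as quotients (Proposition \ref{specht}).

For a partition $\mu$ of $n$ and a positive integer $s\ge\mu_2$, a suitable choice of $h$ and $\bm$ gives a manifold $Y_{\mu,s}$ with
\begin{equation}\label{new2}
\sum_{k\ge0}\ch\big(H^{2k}(Y_{\mu,s})\big)q^k=\tH_\mu(q,q^s).
\end{equation}
Its cohomology has a bigrading with Frobenius characteristic $\tH_\mu(q,t)$. Our main result (Theorem \ref{GH}) is that $R_\mu$ has a multiplicative filtration such that
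\begin{equation}\label{new3}
\gr R_\mu\cong H^*(Y_{\mu,s};\C)
\end{equation}
as bigraded algebras with $S_n$-action. The graded pieces are the summands in the expansion of $\tH_\mu$ into ribbon LLT polynomials in \cite{HHL}. The cohomology ring of an ordinary twin manifold degenerates to the same ring (Proposition \ref{degen}).

The proof of \eqref{new1} uses neither \eqref{old} nor the modular law, and \eqref{new2} follows from it by \cite{HHL}. For \eqref{new3}, we evaluate polynomials on a family of $n$ points in the plane and show that the leading terms are equivariant cohomology classes. To see that all classes arise in this way we use Haiman's theorem, which we do not reprove. Earlier related work is discussed in Remark \ref{earlier}.

\medskip

The paper is organized as follows. In \S\ref{s2}, we recall the symmetric functions and the theorems of \cite{HHL,Hai}. In \S\ref{s3}, we describe the cells and the cohomology of twin manifolds. In \S\ref{s4}, we study weighted twin manifolds. We prove \eqref{new1} and \eqref{new2} in \S\ref{s5}, and \eqref{new3} in \S\ref{s6}.

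\medskip

Cohomology has integer coefficients unless stated otherwise. The Frobenius characteristic $\ch$ of a lattice is that of its rationalization.

\section{Weighted LLT polynomials and Macdonald polynomials}\label{s2}

In this section, we fix the combinatorial notation and state the two theorems on Macdonald polynomials that we use.

\subsection{Definitions}
A \emph{Hessenberg function} is a nondecreasing map $h:[n]\to[n]$ with $h(i)\ge i$. Its set of edges is $E_h=\{(i,j):i<j\le h(i)\}$. An edge $(i,j)$ is a \emph{corner} if $h(i-1)<j=h(i)$, where $h(0)=0$. If $D$ is a set of corners, then $E_h\setminus D$ is the set of edges of a Hessenberg function $h-D$, and the other corners of $h$ are corners of $h-D$.

Fix a set $C$ of corners, called \emph{marked}. Every vertex is the left end of at most one corner and the right end of at most one corner. Hence the connected components of the graph $([n],C)$ are paths, which we call \emph{chains}. Since the successor of $i$ in its chain is $h(i)$, an unmarked edge always joins two different chains.

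For a coloring $\gamma:[n]\to\{1,2,\dots\}$, let
\[
\Asc_h(\gamma)=\{(i,j)\in E_h:\gamma(i)<\gamma(j)\},\qquad
\ell(\gamma)=\#\{i<j:\gamma(i)<\gamma(j)\}.
\]
The \emph{type} of $\gamma$ is the sequence $\nu$ with $\nu_a=|\gamma^{-1}(a)|$. Permutations are the colorings of type $(1^n)$.

\begin{definition}[cf.~{\cite[\S3]{CM}}]
For variables $\bv=(v_c)_{c\in C}$, the \emph{weighted LLT polynomial} is
\[
\LLT_{h,C}(q;\bv)=\sum_\gamma q^{|\Asc_h(\gamma)\setminus C|}\prod_{c\in\Asc_h(\gamma)\cap C}v_c\ \ X_{\gamma(1)}\cdots X_{\gamma(n)}.
\]
\end{definition}

Setting every $v_c=q$ gives the unicellular LLT polynomial $\LLT_h(q)$.

\subsection{Macdonald polynomials}\label{smac}
Let $\mu$ be a partition of $n$. Its boxes are the pairs $(i,j)$ with $j\le\mu_i$, where the row $i$ is counted from the bottom. The arm $a(u)$ and the leg $l(u)$ count the boxes strictly to the right of $u$ and strictly above $u$. We identify the boxes with $1,\dots,n$ in the \emph{reading order}: rows from top to bottom, each from left to right.

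If $u$ is not in the bottom row, let $h_\mu(u)$ be the box just below $u$. Otherwise let $h_\mu(u)=n$. Then $h_\mu$ is a Hessenberg function. The edges $(u,h_\mu(u))$ with $u$ not in the bottom row are corners. We mark them, denote their set by $C_\mu$, and index them by $u$. The chains are the columns of $\mu$. The unmarked edges join two boxes in one row, or $(i+1,k)$ and $(i,j)$ with $j<k$. These are the attacking pairs of \cite{HHL}.

\begin{theorem}[\cite{HHL}]\label{HHL}
We have $\tH_\mu(q,t)=\LLT_{h_\mu,C_\mu}(q;\bv)$ with $v_u=q^{-a(u)}t^{l(u)+1}$.
\end{theorem}

The formula is stated in \cite{HHL} with descents in place of ascents. As $\tH_\mu$ is symmetric, reversing the order of finitely many colors gives the form above.

Let $\bx=(x_1,\dots,x_n)$ and $\by=(y_1,\dots,y_n)$. We record bidegrees by monomials in $q,t$, and give $x_a$ and $y_a$ the bidegrees $q$ and $t$. The \emph{Garsia-Haiman ring} $R_\mu$ is the quotient of $\C[\bx,\by]$ by the ideal of polynomials which, as differential operators, kill $\det(x_a^{j-1}y_a^{i-1})_{a\in[n],(i,j)\in\mu}$. Let $I_\mu\subset\C[x,y]$ be the ideal spanned by the $x^{j-1}y^{i-1}$ with $(i,j)\notin\mu$.

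\begin{theorem}[{\cite[\S3]{Hai}}]\label{haiman}
Let $\mathfrak X_n\subset\Hilb^n(\C^2)\times(\C^2)^n$ be the reduced fiber product over $(\C^2)^n/S_n$. Then $\mathfrak X_n\to\Hilb^n(\C^2)$ is finite and flat of degree $n!$. Its fiber over $I_\mu$ is $\Spec R_\mu$, and the bigraded Frobenius characteristic of $R_\mu$ is $\tH_\mu(q,t)$.
\end{theorem}

\section{Twin manifolds and their cohomology}\label{s3}

In this section, we give versions of some results of \cite{AB} which allow repeated eigenvalues and keep track of the corner entries.

\subsection{Isospectral staircase matrices}
Fix real numbers $\lambda_1>\lambda_2>\cdots$, and put $A_\gamma=\diag(\lambda_{\gamma(1)},\dots,\lambda_{\gamma(n)})$ for a coloring $\gamma$. For a composition $\nu$ of $n$, let $Y(\nu)$ be the $U(n)$-conjugacy class containing the $A_\gamma$ of type $\nu$, and let
\[
Y_h(\nu)=\{A\in Y(\nu):A_{ji}=0\text{ for }j>h(i)\}.
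\]
We write $Y$ and $Y_h$ when $\nu=(1^n)$. The diagonal torus $T\subset U(n)$ acts by conjugation, and $H_T^*(\mathrm{pt})=\Z[\tau]=\Z[\tau_1,\dots,\tau_n]$.

\begin{lemma}\label{trans}
The functions $A_{ji}$ with $j>h(i)$ cut out $Y_h$ transversally in $Y$.
\end{lemma}

\begin{proof}
The normal space of $Y$ at $A$ consists of the Hermitian matrices commuting with $A$. So a real linear relation among the differentials at $A\in Y_h$ is a matrix $N$, supported on $\{(i,j):j>h(i)\}$, with $[A,N+N^*]=0$. Both $AN$ and $NA$ are strictly upper triangular, and hence $[A,N^*]$ is strictly lower triangular. Thus $[A,N]=0$. As $N$ is nilpotent and $A$ has simple spectrum, $N=0$.
\end{proof}

The next lemma is the twin of the paving of semisimple Hessenberg varieties in \cite{Tym}. For tridiagonal matrices, see also \cite{MT}.

\begin{lemma}\label{cells}
The space $Y_h(\nu)$ is a disjoint union of subsets $\Omega_\gamma$, indexed by the colorings of type $\nu$, with the following properties.
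\begin{enumerate}
\item The closure of $\Omega_\gamma$ meets another $\Omega_{\gamma'}$ only if $\ell(\gamma')<\ell(\gamma)$.
\item $\Omega_\gamma$ is $T$-equivariantly homeomorphic to $\C^{\Asc_h(\gamma)}$, with origin $A_\gamma$. The coordinate $\alpha_e$ of $e=(i,j)$ has weight $\pm(\tau_i-\tau_j)$.
\item Let $c=(i,j)$ be a corner. If $c\notin\Asc_h(\gamma)$, then $A_{ji}=0$ on $\Omega_\gamma$. Otherwise $A_{ji}=\beta_c\alpha_c$ for a positive continuous $T$-invariant function $\beta_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $Y(\nu)$ with a partial flag manifold by summing the eigenspaces, starting from the smallest eigenvalue. Let $B$ be the group of upper triangular matrices with positive diagonal. Its orbits are the Schubert cells, and the cell through $A_\gamma$ has complex dimension $\ell(\gamma)$. Let $\Omega_\gamma$ be its intersection with $Y_h(\nu)$. This gives (1).

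Let $P_\gamma\subset GL_n(\C)$ be the stabilizer of the flag of $A_\gamma$, so that $K_\gamma=P_\gamma\cap U(n)$ is the centralizer of $A_\gamma$ in $U(n)$. Let $U_\gamma$ be the group of lower unitriangular matrices $v$ whose entry $v_{ji}$, $j>i$, vanishes unless $\gamma(i)<\gamma(j)$. By the Levi decomposition of $P_\gamma$ and the Iwasawa decomposition of its Levi factor, the multiplication
\[
K_\gamma\times U_\gamma\times(P_\gamma\cap B)\longrightarrow P_\gamma
\]
is a diffeomorphism. The Schubert cell is $\{k^{-1}A_\gamma k:k\in U(n)\cap P_\gamma B\}$, and
\[
U(n)\cap P_\gamma B\cong P_\gamma/(P_\gamma\cap B)\cong K_\gamma\times U_\gamma.
\]
Hence the cell is parametrized $T$-equivariantly by $U_\gamma$: if $v=kb$ with $k\in U(n)$ and $b\in B$, then $v$ corresponds to
\[
A=k^{-1}A_\gamma k=b\,(v^{-1}A_\gamma v)\,b^{-1}.
\]

The map $v\mapsto v^{-1}A_\gamma v-A_\gamma$ is a diffeomorphism from $U_\gamma$ onto its Lie algebra. Indeed, its $(j,i)$ entry $\alpha_{(i,j)}$ is $(\lambda_{\gamma(j)}-\lambda_{\gamma(i)})v_{ji}$ plus a polynomial in entries closer to the diagonal. The space of all matrices vanishing at the positions $(j,i)$ with $j>h(i)$ is stable under conjugation by $B$. So $A\in Y_h(\nu)$ if and only if $\alpha_e=0$ for all $e\notin E_h$, which proves (2). On that space, conjugation by $b$ multiplies the entry at a corner by $b_{jj}/b_{ii}>0$. This proves (3).
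\end{proof}

\subsection{Equivariant cohomology}\label{sflow}
We recall a standard argument. Suppose that a torus acts on a compact space with a decomposition as in Lemma \ref{cells} (1), and that each $\Omega_\gamma$ is a complex representation with Euler class $\Theta_\gamma\neq0$. Adding the cells in order of increasing $\ell$, all long exact sequences break up by parity. Hence the equivariant cohomology is a free module on extensions of the Thom classes of the cells, and the ordinary cohomology is its quotient by the equivariant parameters.

We restrict classes to the origins of the cells and view them as functions of $\gamma$. Call a homogeneous function $f$ \emph{triangular at $\gamma$} if
\[
f(\gamma)=\pm\Theta_\gamma\quad\text{and}\quad f(\gamma')=0\ \text{ for all }\gamma'\ne\gamma\text{ with }\ell(\gamma')\le\ell(\gamma).
\]
The extended Thom classes can be chosen triangular. It follows that the restriction is injective, and that any choice of one triangular class for each $\gamma$ is a basis.

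Let
\[
M_h=\{f\in\Fun(S_n,\Z[\tau]):f(w)\equiv f(w\cdot(i,j))\bmod \tau_i-\tau_j\ \text{ for }(i,j)\in E_h\}.
\]
The \emph{dagger action} of $\sigma\in S_n$ on functions is $(\sigma f)(w)=f(\sigma^{-1}w)$. For $w\in S_n$, let $J(w)$ be the set of transpositions $(a,a+1)$ with $w^{-1}(a)>w^{-1}(a+1)$. For a composition $\nu$, let $J(\nu)$ be the set of adjacent transpositions in the Young subgroup $S_\nu$.

Merging the colors in each block of $\nu$ sends $w\in S_n$ to a coloring $\bar w$ of type $\nu$, and identifies these colorings with $S_\nu\backslash S_n$. We have $\ell(\bar w)\le\ell(w)$, with equality if and only if $J(\nu)\subset J(w)$. Each coset contains exactly one such $w$, and it satisfies $\Asc_h(w)=\Asc_h(\bar w)$.

\begin{proposition}\label{gkm}
We have $H_T^*(Y_h)=M_h$. For every $w\in S_n$, there is $g_w\in M_h$ which is triangular at $w$ and fixed by $J(w)$.
\end{proposition}

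\begin{proof}
If $(i,j)\in E_h$ and $\gamma(i)\neq\gamma(j)$, then $A_\gamma$ and $A_{\gamma\cdot(i,j)}$ are the poles of an invariant $2$-sphere in $Y_h(\nu)$ of weight $\pm(\tau_i-\tau_j)$. So a class $g\in H_T^*(Y_h(\nu))$ defines an $S_\nu$-invariant element $v\mapsto g(\bar v)$ of $M_h$. In particular $H_T^*(Y_h)\subset M_h$.

Conversely, let $0\ne f\in M_h$, and choose $w$ in its support with $\ell(w)$ minimal. For $(i,j)\in\Asc_h(w)$ we have $\ell(w\cdot(i,j))<\ell(w)$, so $\tau_i-\tau_j$ divides $f(w)$. Thus $\Theta_w$ divides $f(w)$. Subtracting a multiple of a triangular class and repeating, we get $f\in H_T^*(Y_h)$.

Given $w$, choose $\nu$ with $J(\nu)=J(w)$ and a class $g\in H^*_T(Y_h(\nu))$ triangular at $\bar w$. Put $g_w(v)=g(\bar v)$. If $g_w(v)\ne0$ and $\ell(v)\le\ell(w)$, then $\ell(\bar v)\le\ell(v)\le\ell(\bar w)$ forces $\bar v=\bar w$ and then $v=w$.
\end{proof}

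For subsets $U,I\subset[n]$ of equal size, let $\chi_{U,I}$ be the characteristic function of $\{w\in S_n:w(U)=I\}$.

\begin{example}\label{path}
If $E_h$ is the path $\{(d,d+1):d<n\}$, then the $\Z[\tau]$-algebra $M_h$ is generated by the functions $(\tau_d-\tau_{d+1})\chi_{[d],I}$ (cf.~\cite{DJ}). Indeed, these lie in $M_h$. The product of $(\tau_d-\tau_{d+1})\chi_{[d],w([d])}$ over all $d$ with $w(d)<w(d+1)$ is supported on the permutations obtained by reordering the decreasing runs of $w$, so it is triangular at $w$.
\end{example}

\section{Geometry of weighted twin manifolds}\label{s4}

In this section, we construct the weighted twin manifolds and compute their cohomology rings. Fix $h$, a set $C$ of marked corners, and positive integers $\bm=(m_c)_{c\in C}$. Put $m_e=1$ for $e\in E_h\setminus C$.

\subsection{Construction and cells}

\begin{definition}
For a composition $\nu$ of $n$, let
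\[
Y_{h,\bm}(\nu)=\Big\{(A,z)\in Y_h(\nu)\times\prod_{c\in C}\C^{m_c}:A_{ji}=|z_c|^2\text{ for all }c=(i,j)\in C\Big\}.
\]
The \emph{weighted twin manifold} is $Y_{h,\bm}=Y_{h,\bm}(1^n)$.
\end{definition}

Replacing a nonnegative coordinate by the squared norm of a vector is the device behind moment-angle manifolds \cite{DJ} and the $J$-construction of \cite{BBCG}.

Let $T_C\subset T$ consist of the elements which are constant on each chain. The torus $\TT=T_C\times U(1)^C$ acts on $Y_{h,\bm}(\nu)$, where $T_C$ conjugates $A$ and $U(1)^C$ rescales the $z_c$. We write
\[
H^*_\TT(\mathrm{pt})=\Z[\xi,\eta],
\]
with one variable $\xi$ for each chain and one variable $\eta_c$ for each $c\in C$. Restriction from $T$ to $T_C$ sends $\tau_i$ to the variable of the chain of $i$. We denote it by $f\mapsto f|_\xi$.

\begin{proposition}\label{smooth}
\begin{enumerate}
\item $Y_{h,\bm}$ is a closed orientable smooth manifold of dimension $2\sum_{e\in E_h}m_e$.
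\item For $D\subset C$, the functions $z_c$, $c\in D$, transversally cut out the weighted twin manifold of $h-D$ with marked corners $C\setminus D$.
\item The preimage of $\Omega_\gamma$ in $Y_{h,\bm}(\nu)$ is $\TT$-equivariantly homeomorphic to $\bigoplus_{e\in\Asc_h(\gamma)}\C^{m_e}$. Up to sign, the summand of $e=(i,j)$ has Euler class $\eta_e^{m_e}$ if $e\in C$, and $(\tau_i-\tau_j)|_\xi\neq0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that the equations $A_{ji}-|z_c|^2=0$ are transversal at each solution $(A,z)$. Let $D=\{c:z_c=0\}$. For $c\in D$ the differential is that of $A_{ji}$, and by Lemma \ref{trans} these functions cut out $Y_{h-D}$ transversally in $Y_h$. It remains to treat the equations with $c\notin D$ on $Y_{h-D}\times\prod\C^{m_c}$. Scaling $z_c$ changes only the real part of the $c$-th equation. The corners form a forest, so $T$ rotates the positive entries $A_{ji}$, $c\notin D$, independently. This gives the imaginary parts. Compactness is clear, so (1) follows. The same transversality, applied to $h-D$, gives (2).

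For (3), use Lemma \ref{cells} (3). If $c\notin\Asc_h(\gamma)$, then $z_c=0$. Otherwise the substitution $z_c=\sqrt{\beta_c}\,z_c'$ turns the equation into $\alpha_c=|z_c'|^2$, and $z'_c$ replaces $\alpha_c$ as a free coordinate. The last assertion holds because an unmarked edge joins different chains.
\end{proof}

\subsection{Cohomology and the $S_n$-action}
The tangent weights of $\TT$ may be collinear, so we cannot describe the cohomology by congruences along edges. We compare it with the rings $M_{h-D}$ instead.

Take variables $\zeta_c$ for $c\in C$, and put $\zeta^D=\prod_{c\in D}\zeta_c$. Define
\[
L_D=M_{h-D}|_\xi\subset\Fun(S_n,\Z[\xi]),\qquad
\cM=\sum_{D\subset C}\zeta^D\,\Z[\zeta]\,L_D\subset\Fun(S_n,\Z[\xi,\zeta]).
\]
Since $L_D\subset L_{D'}$ for $D\subset D'$, this is a ring. It is stable under the dagger action, and it is graded by the degree in $\xi$ and the degree in each $\zeta_c$. The same holds for
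\[
\cH=\cH_{h,C}=\cM/(\xi,\zeta)\cM.
\]
For $w\in S_n$, let $D(w)=\Asc_h(w)\cap C$, let $g_w\in M_{h-D(w)}$ be given by Proposition \ref{gkm} for $h-D(w)$, and put
\[
f_w=\zeta^{D(w)}\,g_w|_\xi\in\cM .
\]

\begin{proposition}\label{coh}
The $f_w$ form a basis of $\cM$ over $\Z[\xi,\zeta]$. With $\zeta_c=\eta_c^{m_c}$, we have
\[
H^*_\TT(Y_{h,\bm})=\cM\otimes_{\Z[\zeta]}\Z[\eta]\quad\text{and}\quad H^*(Y_{h,\bm})=\cH .
\]
In particular, the dagger action defines an action of $S_n$ on the ring $H^*(Y_{h,\bm})$.
\end{proposition}

\begin{proof}
By Proposition \ref{smooth} (3), the discussion in \S\ref{sflow} applies. Given $g\in M_{h-D}=H^*_T(Y_{h-D})$, pull it back by $(A,z)\mapsto A$ to the submanifold in Proposition \ref{smooth} (2), and push it forward to $Y_{h,\bm}$. This submanifold contains all the fixed points and its normal bundle has Euler class $\zeta^D$. So the resulting class is $\zeta^Dg|_\xi$, and $\cM\subset H^*_\TT(Y_{h,\bm})$.

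The class $f_w$ is triangular at $w$. Hence the $f_w$ form a basis of $H^*_\TT(Y_{h,\bm})$ over $\Z[\xi,\eta]$. The case where all $m_c=1$ gives the first assertion, and the others follow.
\end{proof}

\begin{lemma}\label{PD}
Let $\Theta=\zeta^C\prod_{(i,j)\in E_h\setminus C}(\tau_i-\tau_j)|_\xi$ and
\[
\int f=\frac1\Theta\sum_{w\in S_n}\sgn(w)f(w).
\]
Then $(f,g)\mapsto\int fg$ is a perfect pairing on $\cM$ with values in $\Z[\xi,\zeta]$.
\end{lemma}

\begin{proof}
Take all $m_c=1$. By equivariant Poincar\'e duality and the localization formula, it suffices to show that the Euler class of $Y_{h,\bm}$ at $w$ is $\sgn(w)\Theta$ up to a global sign.

The entries below the diagonal are complex coordinates on the tangent space of $Y$ at $A_w$. Conjugation by a permutation matrix carries $A_{\mathrm{id}}$ to $A_w$, and it preserves the orientation of $Y$ because $U(n)$ is connected. It permutes these coordinates and conjugates one of them for each inversion. So the coordinate orientation at $A_w$ has sign $\sgn(w)$. Now $Y_{h,\bm}$ is cut out in $Y\times\C^C$ by complex functions whose differentials at the fixed points are some of these coordinates. Hence the remaining entries and the $z_c$ have the same sign.
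\end{proof}

The ring $\cH$ can also be seen on the original twin manifold.

\begin{proposition}\label{degen}
The ring $H^*(Y_h)$ has a multiplicative $S_n$-stable filtration with $\gr H^*(Y_h)\cong\cH_{h,C}$.
\end{proposition}

\begin{proof}
Identify $\Z[\tau]$ with $\Z[\xi,\zeta]$ by letting $\zeta_{(i,j)}=\tau_i-\tau_j$, and letting the variable of a chain be $\tau_i$ for its last vertex $i$. Filter functions by their order of vanishing along $\zeta=0$. The classes $F_w=\zeta^{D(w)}g_w$ lie in $M_h$ and are triangular, so they form a basis of $M_h$. Their initial forms are the $f_w$, which are linearly independent. Hence the initial form of $\sum b_wF_w$ is the sum of the terms $\init(b_w)f_w$ of lowest order. It follows that $\gr M_h=\cM$ and $\gr\big((\xi,\zeta)M_h\big)=(\xi,\zeta)\cM$. Take the quotient.
\end{proof}

\section{Macdonald polynomials and twin manifolds}\label{s5}

In this section, we determine the representation of $S_n$ on $\cH$.

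\subsection{The Frobenius characteristic}
We record the degree in $\xi$ by $q$ and the degree in $\zeta_c$ by $v_c$.

\begin{theorem}\label{main}
For every $h$ and $C$, the multigraded Frobenius characteristic of $\cH_{h,C}$ is $\LLT_{h,C}(q;\bv)$. For every $\bm$, the cohomology of $Y_{h,\bm}$ is torsion free, vanishes in odd degrees, and satisfies
\[
\sum_{k\ge0}\ch\big(H^{2k}(Y_{h,\bm})\big)q^k=\LLT_{h,C}\big(q;(q^{m_c})_{c\in C}\big).
\]
The coefficient of $X^\nu$ on either side is $\sum_k\operatorname{rank}H^{2k}(Y_{h,\bm}(\nu))\,q^k$.
\end{theorem}

\begin{proof}
Fix $\nu$. The $f_w$ with $J(\nu)\subset J(w)$ are $S_\nu$-invariant. There are $n!/|S_\nu|$ of them, which is the rank of $\cM^{S_\nu}$, and they are part of a basis of $\cM$. Hence they form a basis of $\cM^{S_\nu}$. Taking invariants is exact over $\Q$, so their images span $(\cH\otimes\Q)^{S_\nu}$. As they are part of a $\Z$-basis of $\cH$, we get
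\begin{equation}\label{inv}
\cH^{S_\nu}=\bigoplus_{J(\nu)\subset J(w)}\Z f_w .
\end{equation}
These $w$ correspond to the colorings $\gamma=\bar w$ of type $\nu$. The multidegree of $f_w$ is the weight of $\gamma$ in $\LLT_{h,C}$, since $\Asc_h(w)=\Asc_h(\gamma)$. The coefficient of $X^\nu$ in a Frobenius characteristic is the rank of the $S_\nu$-invariants, so the first assertion follows. The others follow from Propositions \ref{coh} and \ref{smooth} (3).
\end{proof}

Let $\mu$ be a partition of $n$ and let $s\ge\mu_2$ be a positive integer. Then
\[
m_u=s\,(l(u)+1)-a(u)\ge1
\]
for every box $u$ outside the bottom row. Let $Y_{\mu,s}$ be the weighted twin manifold of $h_\mu$ and $C_\mu$ with these weights. Its cohomology ring $\cH_\mu=\cH_{h_\mu,C_\mu}$ depends on $s$ only through the grading. We bigrade it by giving each $\xi_j$ the bidegree $q$ and $\zeta_u$ the bidegree $q^{-a(u)}t^{l(u)+1}$. Theorems \ref{main} and \ref{HHL} give the following.

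\begin{corollary}\label{mac}
The bigraded Frobenius characteristic of $H^*(Y_{\mu,s})$ is $\tH_\mu(q,t)$, and
\[
\sum_{k\ge0}\ch\big(H^{2k}(Y_{\mu,s})\big)q^k=\tH_\mu(q,q^s).
\]
\end{corollary}

\begin{example}
For $\mu=(1,1)$ and eigenvalues $\pm1$, we get the sphere $\{(a,z)\in\mathbb R\times\C^s:a^2+|z|^4=1\}$. For $\mu=(2,2)$, we get the manifold of dimension $4s+4$ defined in $Y\times\C^{s-1}\times\C^s$ by
\[
A_{41}=0,\qquad A_{31}=|z|^2,\qquad A_{42}=|z'|^2 .
\]
\end{example}

\subsection{The integral representation}
The following is a strengthening of \eqref{old} already when $C=\emptyset$. It is not used in \S\ref{s6}.

\begin{proposition}\label{specht}
Every multihomogeneous component $L$ of $\cH_{h,C}$ has a filtration by $\Z S_n$-submodules whose quotients are $\Z$-duals of Specht lattices. The multiplicities are the corresponding Schur coefficients of $\LLT_{h,C}$.
\end{proposition}

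\begin{proof}
We work with polynomial representations of $GL_n$ of degree $n$ over $\Z$. Let $V=\Z^n$ and $F=(V^{\otimes n}\otimes L)^{S_n}$, whose $\nu$-weight space is $L^{S_\nu}$. Write $S^\nu V$ and $\Lambda^\nu V$ for tensor products of symmetric and exterior powers. Since $S^\nu V$ is dual to the projective module representing the $\nu$-weight space,
\[
\Hom(F,S^\nu V)=(L^{S_\nu})^*\quad\text{and}\quad\Ext^{>0}(F,S^\nu V)=0.
\]
The multiplication maps between the $S^\nu V$ induce restriction of linear forms.

For a composition $\kappa$, the bar complex of the symmetric algebra is a coresolution of $\Lambda^\kappa V$ by the $S^\nu V$ with $J(\nu)\subset J(\kappa)$, placed in degree $|J(\nu)|$. Apply $\Hom(F,-)$. By \eqref{inv}, the result is a direct sum, over the $f_w$ in $L$, of the augmented cochain complexes of the simplices on the sets $J(w)\cap J(\kappa)$. These have no cohomology in positive degrees. Thus $\Ext^{>0}(F,\Lambda^\kappa V)=0$.

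Every Schur module $\nabla$ has a finite left resolution by direct sums of modules $\Lambda^\kappa V$ \cite{AkB}, so $\Ext^{>0}(F,\nabla)=0$. This is the criterion for $F$ to have a filtration by Weyl modules (see \cite[II.A and II.B.9]{Jan}). The $(1^n)$-weight space of $F$ is $L$, and that of a Weyl module is a dual Specht lattice. Theorem \ref{main} gives the multiplicities.
\end{proof}

\section{Garsia-Haiman rings and twin manifolds}\label{s6}

In this section, we work over $\C$ and prove the following.

\begin{theorem}\label{GH}
For every partition $\mu$, the ring $R_\mu$ has an increasing multiplicative filtration by bigraded $S_n$-stable $\C[\bx]$-submodules such that
\[
\gr R_\mu\cong H^*(Y_{\mu,s};\C)
\]
as bigraded algebras with $S_n$-action. The steps of the filtration are indexed by the subsets $D\subset C_\mu$, and the quotient at $D$ is the part of $\cH_\mu\otimes\C$ of multidegree $\zeta^D$.
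\end{theorem}

Let $r=\mu_1$, let $b_1\ge\dots\ge b_r$ be the heights of the columns, and put $b_{r+1}=0$. We also introduce variables $\zeta_u$ for the bottom row, with bidegrees $q^{-a(u)}t^{l(u)+1}$ as before. Let
\[
S=\C[\xi_1,\dots,\xi_r,\ \zeta_u\ (u\in\mu)],\qquad \cM_S=\cM\otimes_{\Z[\xi,\zeta]}S,
\]
where $\cM$ is defined by $h_\mu$ and $C_\mu$. Let $S_+$ be the ideal generated by the variables. Putting $t=q^r$ makes $S$ positively graded.

\subsection{A family of points in the plane}
Define $F_{r+1}=1$ and, for $j=r,\dots,1$,
\begin{equation}\label{F}
F_j=y^{b_j-b_{j+1}}F_{j+1}+\sum_{i=1}^{b_j}\zeta_{ij}\,y^{\,i-1-b_{\mu_i+1}}F_{\mu_i+1}\prod_{k=j+1}^{\mu_i}(x-\xi_k)\ \in S[x,y].
\end{equation}
Note that $b_{\mu_i+1}<i$. By induction, $F_j$ has bidegree $t^{b_j}$ and is monic of degree $b_j$ in $y$.

Choose positive real numbers $\rho_u$ for $u\in\mu$, linearly independent over $\Q$ and strictly decreasing in the reading order. Put
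\[
\deg\zeta_{ij}=\rho_{ij}+\rho_{i+1,j}+\dots+\rho_{b_j,j},\qquad \deg\xi_j=0 .
\]
From now on, $\deg$ refers to this real degree. Distinct Laurent monomials in $\zeta$ have distinct degrees. Let $K$ be the completion of the fraction field of $S$ for the valuation $-\deg$. Every nonzero $\phi\in K$ has a leading term $\init(\phi)$, which is a Laurent monomial in $\zeta$ with a coefficient in $\C(\xi)$. Put
\[
\pi_{ij}=\prod_{k=j+1}^{\mu_i}(\xi_j-\xi_k).
\]

\begin{lemma}\label{roots}
The polynomial $F_j(\xi_j,y)$ has distinct roots $y_{1j},\dots,y_{b_j,j}\in K$, with $\deg y_{ij}=\rho_{ij}$ and
\begin{equation}\label{lead}
\init(y_{ij}\,y_{i+1,j}\cdots y_{b_j,j})=\pm\,\zeta_{ij}\,\pi_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We claim that the coefficient of $y^{i-1}$ in $F_j$, as a polynomial in $\zeta$, has leading term $\zeta_{ij}\prod_{k=j+1}^{\mu_i}(x-\xi_k)$. In particular, the degree of the coefficient of $y^{b_j-d}$ is the sum of $\rho_u$ over the top $d$ boxes of column $j$.

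We use descending induction on $j$. The $i$-th summand in \eqref{F} contributes the claimed term, and the summands with $i'<i$ contribute nothing. Let $i'>i$ and $k=\mu_{i'}+1$. The contribution of the $i'$-th summand, if nonzero, has degree $\deg\zeta_{i'j}$ plus the sum of $\rho_u$ over the top $i'-i$ boxes of column $k$. As $k>j$ and $b_k<i'$, these boxes come later than $(i'-1,j),\dots,(i,j)$ respectively. So this degree is less than $\deg\zeta_{ij}$. The same comparison of columns $j+1$ and $j$ applies to the first term of \eqref{F}. This proves the claim.

The leading terms survive at $x=\xi_j$ since $\pi_{ij}\ne0$. As $\rho_u$ decreases strictly down a column, all sides of the Newton polygon of $F_j(\xi_j,y)$ have length one. Hence the roots lie in the complete field $K$ and have the stated degrees. The leading term of their $d$-th elementary symmetric function is that of the product of the $d$ largest roots, which gives \eqref{lead}.
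\end{proof}

For $u=(i,j)$, let $p_u=(\xi_j,y_u)\in K^2$. Define ideals of $S[x,y]$ by
\[
\mathfrak a_{r+1}=(1),\qquad \mathfrak a_j=(F_j)+(x-\xi_j)\,\mathfrak a_{j+1}.
\]

\begin{lemma}\label{family}
The ideal $\mathfrak a_1$ vanishes at every $p_u$ and reduces to $I_\mu$ modulo $S_+$. The $S$-module $S[x,y]/\mathfrak a_1$ is free with basis
\[
\phi_{ij}=y^{i-1}\prod_{k<j}(x-\xi_k),\qquad(i,j)\in\mu.
\]
The determinant $\Delta=\det(\phi_{u'}(p_u))$ satisfies $\init(\Delta)=\pm\Theta$.
\end{lemma}

\begin{proof}
Each term of \eqref{F} lies in $\mathfrak a_{j+1}$, so $\mathfrak a_j\subset\mathfrak a_{j+1}$. Hence $\mathfrak a_1\subset\mathfrak a_j\subset(F_j,x-\xi_j)$ vanishes at $p_{ij}$. Modulo $S_+$ we have $F_j=y^{b_j}$, so $\mathfrak a_1$ reduces to $I_\mu$. The module $S[x,y]/\mathfrak a_j$ is spanned by $1,\dots,y^{b_j-1}$ together with $(x-\xi_j)$ times a spanning set of $S[x,y]/\mathfrak a_{j+1}$. So the $\phi_{ij}$ span, and they are independent once we know that $\Delta\neq0$.

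The matrix $(\phi_{u'}(p_u))$ is block triangular with respect to the columns of $\mu$, and
\[
\Delta=\pm\prod_{j<k}(\xi_j-\xi_k)^{b_k}\prod_j\prod_{i<i'}(y_{i'j}-y_{ij}).
\]
By \eqref{lead}, the Vandermonde factor of column $j$ has leading term $\pm\prod_{i\ge2}\zeta_{ij}\pi_{ij}$. For $k>j$, the factor $\xi_j-\xi_k$ occurs in $\pi_{ij}$ exactly when $i\le b_k$. Therefore
\[
\init(\Delta)=\pm\,\zeta^{C_\mu}\prod_{j<k}(\xi_j-\xi_k)^{2b_k-1}.
\]
On the other hand, the edges of $h_\mu$ between the columns $j<k$ form the path
\begin{equation}\label{zigzag}
(b_k,j),\ (b_k,k),\ (b_k-1,j),\ (b_k-1,k),\ \dots,\ (1,j),\ (1,k),
\end{equation}
which has $2b_k-1$ edges. So $\init(\Delta)=\pm\Theta$.
\end{proof}

For $F\in S[\bx,\by]$ and $w\in S_n$, let $F(w)\in K$ be obtained by substituting $p_u$ for the $w(u)$-th pair of variables, for each $u\in\mu$. Let
\[
P\subset\Fun(S_n,K)
\]
be the ring of all functions obtained in this way. Permutation of the pairs of variables becomes the dagger action. The bigrading of $S$ defines an action of $(\C^*)^2$ on $K$ which preserves $\deg$ and commutes with $\init$. Each $y_{ij}$ has weight $t$, because $F_j$ is bihomogeneous and the roots have distinct degrees. Hence $P$ inherits the bigrading of $S[\bx,\by]$.

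\begin{lemma}\label{P}
$P$ is a free bigraded $S$-module with $P/S_+P=R_\mu$. It has the same bigraded Hilbert series as $\cM_S$.
\end{lemma}

\begin{proof}
By Lemma \ref{family}, $\mathfrak a_1$ defines a morphism $\Spec S\to\Hilb^n(\C^2)$ sending the origin to $I_\mu$. By Theorem \ref{haiman}, the coordinate ring of the pullback of $\mathfrak X_n$ is a quotient of $S[\bx,\by]$, projective of rank $n!$ over $S$, with fiber $R_\mu$ at the origin. It embeds in its base change to $K$, which is the ring of functions on the $n!$ orderings of the distinct points $p_u$. So this ring is $P$. It is free because $S$ is positively graded. The last assertion follows from Theorem \ref{haiman}, Proposition \ref{coh} and Corollary \ref{mac}.
\end{proof}

\subsection{Leading terms as cohomology classes}
For $0\ne F\in P$, let $\deg F=\max_w\deg F(w)$. Let $\init(F)$ be the function equal to $\init(F(w))$ where the maximum is attained, and zero elsewhere. The subspaces $\{\deg F\le d\}$, $d\in\mathbb R$, form a multiplicative filtration of $P$. They are stable under $S_n$, $(\C^*)^2$ and $\C[\bx]$. The associated graded ring is the $S$-algebra
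\[
G=\operatorname{span}_\C\{\init(F):0\ne F\in P\}\subset\Fun\big(S_n,\C(\xi)[\zeta^{\pm1}]\big).
\]
The bihomogeneous components of $P$ are finite dimensional, so $G$ and $P$ have the same bigraded Hilbert series.

\begin{lemma}\label{int}
For every $g\in G$, we have $\int g\in S$.
\end{lemma}

\begin{proof}
If $F=\prod_a\psi_a(x_a,y_a)$ with $\psi_a\in S[x,y]$, then $\sum_w\sgn(w)F(w)=\det(\psi_a(p_u))$. This lies in $S\Delta$, as we see by expanding each $\psi_a$ in the basis $\phi_{ij}$ modulo $\mathfrak a_1$. By linearity, for every $F\in P$ there is $b\in S$ with $\sum_w\sgn(w)F(w)=b\Delta$. Comparing the terms of degree $\deg F$, we find that $\sum_w\sgn(w)\init(F)(w)$ is either zero or $\init(b)\init(\Delta)=\pm\init(b)\Theta$.
\end{proof}

\begin{lemma}\label{local}
For every prime $\fp\subset S$ of height one, we have $\cM_S\subset G_\fp$.
\end{lemma}

\begin{proof}
Group the columns of $\mu$ according to the class of $\xi_j$ modulo $\fp$, and call the union of the columns in one group a \emph{block}. Let $Q$ be a block. By the Chinese remainder theorem, there is a polynomial $e_Q(x)$ over the localization of $\C[\xi]$ at $\fp\cap\C[\xi]$ such that $e_Q(\xi_j)$ is $1$ for the columns in $Q$ and $0$ for the others. The product $\prod_{a\in I}e_Q(x_a)$ with $|I|=|Q|$ shows that $\chi_{Q,I}\in G_\fp$.

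Let $U$ be an initial segment of $Q$ in the reading order, and let $|I|=|U|$. The value of $\prod_{a\in I}e_Q(x_a)y_a$ at $w$ is $\prod_{u\in w^{-1}(I)}y_u$ if $w^{-1}(I)\subset Q$, and zero otherwise. Its degree is maximal exactly when $w^{-1}(I)=U$. Hence
\begin{equation}\label{gens}
\init\Big(\prod_{u\in U}y_u\Big)\,\chi_{U,I}\in G_\fp .
\end{equation}

\emph{Case 1: $\fp$ contains no difference $\xi_j-\xi_k$.} The blocks are the columns, and each $\pi_u$ is a unit. Let $U(u)$ consist of $u$ and the boxes above it. By \eqref{lead} and \eqref{gens}, we have $\zeta_u\chi_{U(u),I}\in G_\fp$.

Let $D\subset C_\mu$. By the congruences defining $M_{h-D}$, an element of $L_D$ is invariant under right multiplication by the transpositions of the corners in $C_\mu\setminus D$. So it is a $\Z[\xi]$-linear combination of characteristic functions of cosets of the group they generate. Each of these is a product of one $\chi_{Q,I}$ for each column $Q$ and one $\chi_{U(u),I}$ for each $u\in D$. Thus $\zeta^DL_D\subset G_\fp$.

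\emph{Case 2: $\fp=(\delta)$ with $\delta=\xi_j-\xi_k$ and $j<k$.} The columns $j$ and $k$ form one block, the other blocks are columns, and each $\zeta_u$ is a unit. Let $Z$ be the set of boxes in the path \eqref{zigzag}. It is a final segment of its block, and \eqref{zigzag} lists it in the reading order. By \eqref{lead}, $\init(y_u)$ is $\delta$ times a unit of $S_\fp$ for the first box $u=(b_k,j)$ of $Z$, and it is a unit for every other box.

So \eqref{gens} gives $\chi_{U,I}\in G_\fp$ for all initial segments $U$ of blocks with $U\cap Z=\emptyset$. Products of these are the characteristic functions of the sets of permutations with prescribed values outside $Z$. Multiplying by them and summing, we also get from \eqref{gens} that $\delta\chi_{U,I}\in G_\fp$ for all initial segments $U$ of $Z$.

An element of any $M_{h_\mu-D}$ satisfies the congruences for the edges of \eqref{zigzag}. On each set of permutations with prescribed values outside $Z$, it is therefore a polynomial in the generators of Example \ref{path} for this path. Under $f\mapsto f|_\xi$, those generators become $\pm\delta\chi_{U,I}$. Thus $L_D\subset G_\fp$ for every $D$.
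\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
Let $g\in G$ and $f\in\cM_S$. For every prime $\fp$ of height one, $fg\in G_\fp$ by Lemma \ref{local}, and so $\int fg\in S_\fp$ by Lemma \ref{int}. As $S$ is normal, $\int fg\in S$. The module $\cM_S$ has rank $n!$ and is its own dual by Lemma \ref{PD}. Hence $g\in\cM_S$. This proves $G\subset\cM_S$, and by Lemma \ref{P},
\begin{equation}\label{equal}
G=\cM_S .
\end{equation}

Choose bihomogeneous $\tilde f_w\in P$ with $\init(\tilde f_w)=f_w$. Since the $f_w$ are linearly independent over $S$, the leading term of $\sum c_w\tilde f_w$ with $c_w\in S$ is the sum of the terms $\init(c_w)f_w$ of maximal degree. So the $\tilde f_w$ are independent, and they form a basis of $P$ by Lemma \ref{P}. The same formula shows that $\gr(S_+P)=S_+G$. For the quotient filtration on $R_\mu=P/S_+P$, we obtain
\[
\gr R_\mu=G/S_+G=\cM_S/S_+\cM_S=\cH_\mu\otimes\C=H^*(Y_{\mu,s};\C).
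\]
These identifications respect the products, the bigradings and the actions of $S_n$. Finally $\deg\tilde f_w=\deg\zeta^{D(w)}$, which gives the description of the steps.
\end{proof}

\begin{remark}
The associated graded ring cannot be replaced by $R_\mu$ itself. For $\mu=(1,1,1)$, the ring $R_\mu$ is the coinvariant algebra of $S_3$, which is generated in bidegree $t$. In $\cH_\mu$, the product of two classes of bidegree $t$ is zero, because only squarefree multidegrees $\zeta^D$ occur.

The inclusion $G\subset\cM_S$ was proved without Theorems \ref{HHL} and \ref{haiman}. We have no proof of the opposite inclusion in \eqref{equal} that avoids them, and no explicit formula for the polynomials $\tilde f_w$.
\end{remark}

\begin{remark}\label{earlier}
For one row, Theorem \ref{GH} is Borel's presentation of the cohomology of the flag manifold. For one column, it is the degeneration of the coinvariant algebra to a quotient of the Stanley-Reisner ring of the Boolean lattice, due to Garsia and Stanton \cite{GS}. Our filtration generalizes theirs. Carlsson and Oblomkov \cite{CO} used a filtration by descent monomials to relate the diagonal coinvariant algebra to regular nilpotent Hessenberg varieties. The idea of studying $R_\mu$ through the orderings of $n$ points in the plane goes back to \cite{GH}.

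The Hall-Littlewood specialization of $\tH_\mu$ is realized by the cohomology of a Springer fiber, whose ring structure was found by De Concini and Procesi \cite{DP}. Mellit \cite{Mel} obtained Macdonald polynomials by counting points of affine Springer fibers. We are not aware of an earlier realization of $\tH_\mu$, for general $\mu$, by the cohomology of an explicit closed manifold, nor of an earlier degeneration of $R_\mu$ to such a cohomology ring.
\end{remark}

\end{document}
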